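\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\one}{\mathbf1}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\sVect}{\mathrm{sVec}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{exam}[thm]{Example}
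\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
We show that every small braided monoidal category is the Drinfeld center of an ordinary monoidal category. For a braided fusion category of rank $r$ the latter can be taken semisimple of rank $2r$, and for any braided tensor category it can be taken to be a (rigid) tensor category. We also show that every modular tensor category, possibly after adjoining a transparent fermion, is the Drinfeld center of a semisimple tensor category.
\end{abstract}

\title{Every braided monoidal category is a Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Drinfeld center turns a monoidal category into a braided one, and it is natural to ask which braided categories arise in this way. For modular tensor categories the question comes from 3-dimensional TQFT, where the value on a circle should be the center of the value on a point. Among fusion categories there is usually no solution, the obstruction being the Witt class \cite{DMNO}. The obstruction persists for finite abelian monoidal categories with right exact tensor product and dualizable projective objects \cite{DS}. The positive answers known to us either concern special categories or change the setting. Henriques realized certain categories coming from conformal nets, completed by Hilbert spaces, as centers of categories of solitons \cite{He1,He2}. Kong and Zheng realized every modular tensor category as the center of an \emph{enriched} monoidal category \cite{KZ}, and such centers were studied further in \cite{KYZZ}. Freed, Scheimbauer and Teleman enlarge the 3-category of fusion categories instead \cite{FST}.

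It turns out that neither the enrichment nor any hypothesis on the braided category is needed. We show that the centralizer of any set of objects in a Drinfeld center is again an ordinary Drinfeld center (see Theorem \ref{thm:general}). In particular, every small braided monoidal category is a Drinfeld center (see Corollary \ref{cor:all}). A linear variant of the construction preserves finiteness, semisimplicity and cocompleteness. It realizes a braided fusion category of rank $r$ as the center of a semisimple monoidal category of rank $2r$, and this bound is sharp for the Fibonacci category (see Corollary \ref{cor:finite} and Example \ref{exam:fib}). These monoidal categories are not rigid.

Rigidity can be had if one gives up finiteness: every braided tensor category, over an algebraically closed field of any characteristic, is the center of a tensor category (see Corollary \ref{cor:tensor}). We then ask for rigidity and semisimplicity together. For every modular tensor category $\CB$ we construct an increasing union of fusion categories whose center is $\CB$ or $\CB\boxtimes\sVect$ (see Theorem \ref{thm:ss}). The factor $\sVect$ can be avoided unless the pointed part of $\CB$ has a transparent fermion, and in some further cases (see Corollary \ref{cor:ss}). We do not know whether it can always be avoided. We make no claim that any of our categories defines an extended TQFT.

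Several of our tools are borrowed. The description of a braided category as a centralizer in its own center is standard, and it also underlies \cite{KZ}. Construction \ref{const:sandwich} categorifies Rees matrix semigroups \cite{Re}, and its smallest case has the fusion rule of projective bimodules familiar from \cite{MM}. Section \ref{sec:rigid} uses modules over a braided tensor algebra \cite{Ma} (see \cite{LW} for centralizers in the centers of such categories), and treats the center of a crossed product in the manner of \cite{GNN}. Section \ref{sec:ss} depends on the permutation gauging theorem of Gannon and Jones \cite{GJ}.

\section{Sandwich categories}

We begin by fixing notation. Let $\CA$ be a monoidal category with unit $\one$, which we may assume to be strict. We abbreviate the object $a\otimes a'$ to $aa'$ and write $1$ for identity morphisms. An object of the Drinfeld center $Z(\CA)$ is an object $x\in\CA$ with a {\em half-braiding}, that is, a natural isomorphism $b_{x,a}:xa\to ax$ such that
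$$b_{x,aa'}=(1\otimes b_{x,a'})\circ(b_{x,a}\otimes1).$$
This forces $b_{x,\one}=1$. The {\em centralizer} $S'$ of a set $S$ of objects of $Z(\CA)$ is the full braided subcategory of those $x\in Z(\CA)$ with $b_{s,x}\circ b_{x,s}=1$ for all $s\in S$.

\begin{exam} \label{exam:B}
Let $\CB$ be a braided monoidal category with braiding $c$. For $y\in\CB$, let $\bar y\in Z(\CB)$ be $y$ with the half-braiding $c_{-,y}^{-1}$. An object $x\in Z(\CB)$ centralizes $\bar y$ if and only if $b_{x,y}=c_{x,y}$. Suppose that half-braidings in $\CB$ are determined by their values on a set of objects $\Sigma$. Then $x\mapsto(x,c_{x,-})$ is a braided equivalence $\CB\simeq\{\bar y\mid y\in\Sigma\}'$.
\end{exam}

\begin{const} \label{const:sandwich}
Let $I,J$ be nonempty sets and let $Y=(Y_{ji})_{j\in J,i\in I}$ be a matrix of objects of $Z(\CA)$. Let $M=\{e\}\sqcup(I\times J)$ be the monoid with unit $e$ and product $(i,j)(k,l)=(i,l)$. Put $Y_{m,n}=Y_{jk}$ for $m=(i,j)$, $n=(k,l)$, and put $Y_{m,n}=\one$ if $m$ or $n$ is $e$.

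The {\em sandwich category} $\CA\langle Y\rangle$ is the disjoint union of copies of $\CA$ indexed by $M$. We write $a[m]$ for the object $a$ in the copy of {\em degree} $m$, and identify $a[e]$ with $a$. The unit is $\one$ and the tensor product is
$$a[m]\otimes a'[n]=(a\,Y_{m,n}\,a')[mn].$$
On morphisms it sends $(f,g)$ to $f\otimes1\otimes g$. It remains to give the associator
$$\alpha:(a[m]\otimes a'[n])\otimes a''[p]\to a[m]\otimes(a'[n]\otimes a''[p]).$$
If $n\neq e$, then $Y_{m,np}=Y_{m,n}$ and $Y_{mn,p}=Y_{n,p}$, so the two sides are equal and we take $\alpha=1$. If $n=e$, we take
$$\alpha=1\otimes b^{-1}_{Y_{m,p},a'}\otimes1:\ a\,a'\,Y_{m,p}\,a''\to a\,Y_{m,p}\,a'\,a''.$$
Note that $\alpha=1$ also when $m=e$ or $p=e$.

Suppose $\CA$ is additive, by which we also mean that $\otimes$ is biadditive. Then we let $\CA\langle Y\rangle^\oplus$ be the direct sum of copies of $\CA$ indexed by $M$, with $\otimes$ and $\alpha$ extended additively.
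\end{const}

\begin{prop}
Both $\CA\langle Y\rangle$ and $\CA\langle Y\rangle^\oplus$ are monoidal categories containing $\CA$ as a full monoidal subcategory.
\end{prop}

\begin{proof}
The associator is natural, the unit is strict, and the triangle axiom holds because $b_{Y_{m,p},\one}=1$. Consider the pentagon for $a[m]$, $a'[n]$, $a''[p]$, $a'''[q]$. If $n,p\neq e$, all five arrows are identities. If $n=e\neq p$, each side of the pentagon has one nontrivial arrow, which moves $Y_{m,p}=Y_{m,pq}$ across $a'$. The case $n\neq e=p$ is symmetric. If $n=p=e$, one side moves $Y_{m,q}$ across $a'a''$, while the other moves it across $a''$ and then across $a'$. These agree because $b_{Y_{m,q},-}$ is a half-braiding.
\end{proof}

\begin{prop} \label{prop:half}
Let $\CC$ be $\CA\langle Y\rangle$ or $\CA\langle Y\rangle^\oplus$.
\begin{enumerate}
\item Let $\beta$ be a half-braiding in $\CC$ for an object $x\in\CA$, and let $b_{x,-}$ be its restriction to $\CA$. Put $t_m=\beta_{\one[m]}\in\Aut(x)$. Then $\beta_{a[m]}=b_{x,a}\circ(t_m\otimes1)$, and
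\begin{equation} \label{eqn:monodromy}
b_{Y_{m,n},x}\circ b_{x,Y_{m,n}}=t_nt_mt_{mn}^{-1}\otimes1\qquad\text{for all }m,n\in M.
\end{equation}
\item Suppose that every object of $Z(\CC)$ is concentrated in degree $e$ and has $t_m=1$ for all $m$. Then restriction of half-braidings is a braided equivalence from $Z(\CC)$ to the centralizer of the objects $Y_{ji}$ in $Z(\CA)$.
\end{enumerate}
\end{prop}

\begin{proof}
A half-braiding for $x$ in $\CC$ amounts to natural isomorphisms $\beta_{a[m]}:xa\to ax$ satisfying the hexagon axiom. Of the three associators in the hexagon, only the one with $x$ in the middle can be nontrivial. So the axiom reads
\begin{equation} \label{eqn:hex}
\beta_{(aY_{m,n}a')[mn]}=(1\otimes\beta_{a'[n]})\circ(1\otimes b_{Y_{m,n},x}^{-1}\otimes1)\circ(\beta_{a[m]}\otimes1).
\end{equation}

$(1)$ Setting $a=\one$ and $n=e$ gives the formula for $\beta$. Setting $a=a'=\one$ then gives
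$$b_{x,Y_{m,n}}\circ(t_{mn}\otimes1)=(1\otimes t_n)\circ b^{-1}_{Y_{m,n},x}\circ(t_m\otimes1).$$
This is \eqref{eqn:monodromy}, because $b_{Y_{m,n},-}$ is natural with respect to $t_n$.

$(2)$ Restriction is a braided monoidal functor $Z(\CC)\to Z(\CA)$. By $(1)$ it lands in the centralizer, and $\beta_{a[m]}=b_{x,a}$ for all $m$, so it is fully faithful. Conversely, if $x\in Z(\CA)$ centralizes every $Y_{ji}$, then $b^{-1}_{Y_{m,n},x}=b_{x,Y_{m,n}}$, so $\beta_{a[m]}=b_{x,a}$ satisfies \eqref{eqn:hex}.
\end{proof}

\section{Drinfeld center}

\begin{thm} \label{thm:general}
Let $\CA$ be a monoidal category and let $S$ be a set of objects of $Z(\CA)$. Take $I=\{0\}\sqcup S$ and $J=\{0,1\}$. Put $Y_{1s}=s$ for $s\in S$, and let all other entries of $Y$ be $\one$. Then $Z(\CA\langle Y\rangle)\simeq S'$ as braided monoidal categories.
\end{thm}

\begin{proof}
If $a[m]$ has a half-braiding, then $mn=nm$ for all $n\in M$, since isomorphic objects have the same degree. For $m=(i,j)$ this fails with $n=(i,1-j)$. Hence $m=e$.

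Now take a half-braiding for $x\in\CA$. If $j=0$ or $k=0$, then $Y_{jk}=\one$ and \eqref{eqn:monodromy} says that
$$t_{(k,l)}\,t_{(i,j)}=t_{(i,l)}.$$
Taking $j=0$ and $k=i$ gives $t_{(i,0)}=1$. Taking $k=0$ and $l=j$ gives $t_{(0,j)}=1$. Taking $j=k=0$ then gives $t_{(i,l)}=1$ for all $i,l$. So Proposition \ref{prop:half}(2) applies.
\end{proof}

\begin{cor} \label{cor:all}
Every essentially small braided monoidal category is braided equivalent to the Drinfeld center of a monoidal category.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:general} with Example \ref{exam:B}, where $\Sigma$ meets every isomorphism class.
\end{proof}

\begin{rem}
Given a braided functor $\psi:\bar\CB\to Z(\CA)$, where $\bar\CB$ is $\CB$ with the reversed braiding, \cite[Theorem 5.3]{KZ} shows under suitable hypotheses that the centralizer of the image of $\psi$ underlies the center of a $\CB$-enriched monoidal category. Theorem \ref{thm:general} realizes the same centralizer as an ordinary center, for any small $\CB$ and any $\CA$.
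\end{rem}

In the additive case a single row suffices. When $J$ is a point we drop it from the notation, so that $M=\{e\}\sqcup I$, with product $ik=i$ and $Y_{i,k}=Y_k$ for $i,k\in I$.

\begin{thm} \label{thm:additive}
Let $\CA$ be an additive monoidal category and let $S=(s_i)_{i\in I}$ be a nonempty family of objects of $Z(\CA)$. If the family has only one member $s$, assume that $zs\neq0$ for every nonzero $z\in\CA$. Put $Y_i=\one\oplus s_i$. Then $Z(\CA\langle Y\rangle^\oplus)\simeq S'$ as braided monoidal categories.
\end{thm}

\begin{proof}
Let $X=x\oplus\bigoplus_iz_i[i]$ have a half-braiding $\beta$. We first show that all $z_i$ vanish. For $k\in I$, the object $\one[k]\otimes X$ is concentrated in degree $k$, whereas $X\otimes\one[k]$ has the component $z_iY_k$ in degree $i\neq k$. Since $z_i$ is a summand of $z_iY_k$, this settles the case $|I|\geq2$.

Suppose $I=\{i\}$, and write $Y=Y_i$, $z=z_i$ and $P=\one[i]$. We have isomorphisms
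$$R=\beta_P:\ x\oplus zY\to x\oplus Yz,\qquad \beta_{Y[e]}=u\oplus v:\ xY\oplus zY\to Yx\oplus Yz,$$
where the second is diagonal because its two summands have different degrees. The object $Y[i]$ equals both $P\otimes P$ and $Y[e]\otimes P$, so the hexagon axiom gives two formulas for $\beta_{Y[i]}$. In the first, the only nontrivial associator is $\alpha_{P,X,P}=b_{Y,x}^{-1}\oplus1$. In the second, it is $\alpha^{-1}_{X,Y[e],P}=1\oplus(1_z\otimes b_{Y,Y})$. Thus
$$(1_Y\otimes R)\circ(b_{Y,x}^{-1}\oplus1)\circ(R\otimes1_Y)=(1_Y\otimes R)\circ\big(u\oplus\big((v\otimes1_Y)\circ(1_z\otimes b_{Y,Y})\big)\big).$$
Cancel $1_Y\otimes R$ and take the component $zYY\to YzY$. As $v$ is invertible, we get
$$1_z\otimes b_{Y,Y}=r\otimes1_Y\qquad\text{for some }r:zY\to zY.$$
Now consider the component of this equation from the summand $z\,s\,\one$ to the summand $z\,\one\,s$. On the left it is the identity of $zs$, and on the right it is zero. So $zs=0$, whence $z=0$.

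Therefore $X=x$ lies in degree $e$. Equation \eqref{eqn:monodromy} becomes $b_{Y_k,x}\circ b_{x,Y_k}=t_k\otimes1$. Restricting to the summand $\one$ of $Y_k$ gives $t_k=1$. So Proposition \ref{prop:half}(2) applies, and the $Y_k$ have the same centralizer as the $s_k$.
\end{proof}

For tensor categories and fusion categories we follow \cite{EGNO}. Thus a {\em tensor category} over an algebraically closed field $\Bbbk$ is a locally finite $\Bbbk$-linear abelian rigid monoidal category with simple unit, and a {\em fusion category} is a semisimple tensor category of finite {\em rank} (number of simple objects).

\begin{cor} \label{cor:finite}
Let $\CB$ be an additive braided monoidal category.
\begin{enumerate}
\item If $\CB$ is essentially small, then some direct sum of copies of $\CB$ has a monoidal structure with Drinfeld center $\CB$.
\item If $\CB$ is a finite tensor category, or is locally presentable with tensor product cocontinuous in each variable, then $\CB\oplus\CB$ has a monoidal structure with Drinfeld center $\CB$. Its tensor product is exact, respectively cocontinuous, in each variable.
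\end{enumerate}
In particular, a braided fusion category of rank $r$ is the Drinfeld center of a semisimple linear monoidal category of rank $2r$ with simple unit.
\end{cor}

\begin{proof}
$(1)$ follows from Theorem \ref{thm:additive} and Example \ref{exam:B}; we may repeat an object to arrange $|I|\geq2$.

$(2)$ Let $g$ be a projective generator, respectively the direct sum of a set of generators. For all $x,y\in\CB$, the morphisms $1_x\otimes h$ with $h:g\to y$ are jointly epic. Hence half-braidings are determined by their values on $g$. Taking $y=\one$ shows that $xg\neq0$ for $x\neq0$. So Theorem \ref{thm:additive} and Example \ref{exam:B} apply to $S=\{\bar g\}$. The last claims are clear from the formula for the tensor product.
\end{proof}

\begin{exam} \label{exam:fib}
Let $\CB$ be a Fibonacci modular category over $\C$, with simple objects $\one,\tau$ and $\tau\tau=\one\oplus\tau$. Taking $S=\{\bar\tau\}$, we obtain a semisimple monoidal category with center $\CB$. Its simple objects are $\one,\tau,P,\tau\otimes P$, and
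$$P\otimes\tau\simeq\tau\otimes P,\qquad P\otimes P\simeq P\oplus(\tau\otimes P).$$

No semisimple linear monoidal category $\CC$ of smaller rank has center $\CB$. Indeed, the forgetful functor makes the Grothendieck ring $K(\CC)$ an algebra over $\Z[\phi]$, where $\phi^2=\phi+1$, so the rank is even. Suppose it is $2$. Then $K(\CC)=\Z[\phi]$, because the latter is a maximal order. As this ring is a domain, the unit of $\CC$ is simple. The other simple object has class $w=\phi-n$ with $n\geq0$. The coefficient of $w$ in $w^2$ is $1-2n$, so $n=0$. Hence the forgetful functor $\CB\to\CC$ is an equivalence, and $Z(\CC)$ has rank $4$, a contradiction.
\end{exam}

\section{A rigid version} \label{sec:rigid}

In this section, $\CA$ is a tensor category over an algebraically closed field $\Bbbk$. The tensor subcategory {\em generated} by a set of objects is their closure under direct sums, tensor products, duals and subquotients. If two half-braidings for the same object agree on a set of generators, they agree everywhere. This follows from the hexagon axiom, naturality and the exactness of the tensor product.

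Fix a finitely generated infinite simple group $\Gamma$ with unit $e$, for example Thompson's group $T$ \cite{CFP}. It has no proper subgroup of finite index, so its nontrivial conjugacy classes are infinite. It also has no nontrivial finite-dimensional representation, since finitely generated linear groups are residually finite \cite{Mal}.

Let $S=(s_i)_{i\in I}$ be a family of objects of $Z(\CA)$. Without changing $S'$, we may assume that $I$ contains two indices $0,1$ with $s_0=s_1=\one$. Put $\Lambda=\Gamma\times I$, and put $s_\lambda=s_i$ for $\lambda=(\gamma,i)$.

\begin{const} \label{const:D}
An object of the category $\CD$ is an object $a\in\CA$ with morphisms $f_\lambda:s_\lambda a\to a$ for $\lambda\in\Lambda$, all but finitely many of which are zero. A morphism $(a,f)\to(a',f')$ is a morphism $g:a\to a'$ with $g\circ f_\lambda=f'_\lambda\circ(1\otimes g)$ for all $\lambda$. The tensor product of $(a,f)$ and $(a',f')$ is $aa'$ with the morphisms
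\begin{equation} \label{eqn:leibniz}
f_\lambda\otimes1+(1\otimes f'_\lambda)\circ(b_{s_\lambda,a}\otimes1).
\end{equation}
We identify $\CA$ with the full subcategory of the objects $(a,0)$.
\end{const}

\begin{prop}
The category $\CD$ is a tensor category.
\end{prop}

\begin{proof}
The product \eqref{eqn:leibniz} is functorial and strictly associative, with unit $(\one,0)$, because each $b_{s_\lambda,-}$ is a half-braiding. Since $s_\lambda\otimes-$ is exact, $\CD$ is abelian and the forgetful functor to $\CA$ is exact and faithful. So $\CD$ is locally finite with simple unit.

To construct duals, fix $\lambda$ and omit it from the notation. For objects $(a,f)$, $(a',f')$ and any $g:a\to a'$ in $\CA$, put $\partial g=f'\circ(1\otimes g)-g\circ f$. Then
$$\partial(h\circ g)=\partial h\circ(1\otimes g)+h\circ\partial g,\qquad \partial(g\otimes h)=\partial g\otimes h+(g\otimes\partial h)\circ(b_{s,a}\otimes1).$$
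Let $u:\one\to aa^*$ and $v:a^*a\to\one$ exhibit a left dual in $\CA$. By adjunction, there is a unique $f^*:sa^*\to a^*$ with
$$v\circ(f^*\otimes1)=-v\circ(1\otimes f)\circ(b_{s,a^*}\otimes1),$$
that is, with $\partial v=0$. It vanishes if $f$ does. Applying $\partial$ to $(1\otimes v)\circ(u\otimes1)=1$ gives $(1\otimes v)\circ(\partial u\otimes1)=0$, hence $\partial u=0$. So $(a^*,f^*)$ is a left dual in $\CD$.

Similarly, let $u':\one\to{}^*a\,a$ and $v':a\,{}^*a\to\one$ exhibit a right dual. As $b_{s,a}$ is invertible, the equation $\partial v'=0$ has a unique solution ${}^*\!f$. Applying $\partial$ to $(v'\otimes1)\circ(1\otimes u')=1$ gives $(v'\otimes1)\circ(1\otimes\partial u')\circ b_{s,a}=0$, hence $\partial u'=0$.
\end{proof}

\begin{const} \label{const:C}
The action of $\Gamma$ on $\Lambda$ by left translation induces a strict monoidal action $N\mapsto{}^\gamma N$ on $\CD$, which fixes $\CA$. The crossed product $\CD\rtimes\Gamma$ is a tensor category. It is the direct sum of copies of $\CD$ indexed by $\Gamma$, with
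$$N[\gamma]\otimes N'[\gamma']=(N\otimes{}^\gamma N')[\gamma\gamma'].$$
We identify $N[e]$ with $N$.

For $i\neq0$, let $N_i\in\CD$ be the object $s_i\oplus\one$ with the following structure. The morphism $f_{(e,0)}$ is the projector onto the summand $\one$. The morphism $f_{(e,i)}$ is the composite of the projection $s_i(s_i\oplus\one)\to s_i\one=s_i$ with the inclusion $s_i\to s_i\oplus\one$. All other $f_\lambda$ vanish. There is an exact sequence
\begin{equation} \label{eqn:ses}
0\to(s_i,0)\to N_i\to\chi\to0,
\end{equation}
where $\chi$ is the object $\one$ with $f_{(e,0)}=1$ and all other $f_\lambda$ zero.

We let $\CC\subset\CD\rtimes\Gamma$ be the tensor subcategory generated by $\CA$, the objects $\one[\gamma]$ and the objects $N_i$.
\end{const}

\begin{thm} \label{thm:rigid}
Let $\CC$ be the tensor category from Construction \ref{const:C}. Then $Z(\CC)\simeq S'$ as braided tensor categories.
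\end{thm}

\begin{proof}
Let $x\in S'$ and $(a,f)\in\CD$. For $s=s_\lambda$, naturality and the hexagon axiom give
\begin{align*}
b_{x,a}\circ(1\otimes f_\lambda)\circ(b_{s,x}\otimes1)
&=(f_\lambda\otimes1)\circ(1\otimes b_{x,a})\circ((b_{x,s}\circ b_{s,x})\otimes1)\\
&=(f_\lambda\otimes1)\circ(1\otimes b_{x,a}).
\end{align*}
Thus $b_{x,a}$ is a morphism $x\otimes(a,f)\to(a,f)\otimes x$ in $\CD$. So $(a,f)[\gamma]\mapsto b_{x,a}$ is a half-braiding for $x$ in $\CC$, which we call {\em standard}. This defines a fully faithful braided functor $S'\to Z(\CC)$. We show that every object of $Z(\CC)$ is in its image.

Let $X=\bigoplus_\delta X_\delta[\delta]$ have a half-braiding $\beta$. For all $\gamma\in\Gamma$ we have
$$X\simeq\one[\gamma]\otimes X\otimes\one[\gamma^{-1}]=\textstyle\bigoplus_\delta{}^\gamma X_\delta[\gamma\delta\gamma^{-1}].$$
The finite set $\{\delta\mid X_\delta\neq0\}$ is therefore stable under conjugation, so $X=(x,f)$ lies in $\CD$. Moreover $X\simeq{}^\gamma X$, so the finite set $\{\lambda\mid f_\lambda\neq0\}$ is stable under $\Gamma$, hence empty. Thus $X=x$ lies in $\CA$. Let $b_{x,-}$ be the restriction of $\beta$ to $\CA$.

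By the hexagon axiom, $\gamma\mapsto\beta_{\one[\gamma]}$ is an antihomomorphism from $\Gamma$ to the group of units of the finite-dimensional algebra $\CA(x,x)$. Hence $\beta_{\one[\gamma]}=1$.

Next consider $\beta_{N_i}:xs_i\oplus x\to s_ix\oplus x$. Being a morphism in $\CD$, it satisfies
\begin{equation} \label{eqn:morphism}
\beta_{N_i}\circ(1\otimes f_\lambda)\circ(b_{s_\lambda,x}\otimes1)=(f_\lambda\otimes1)\circ(1\otimes\beta_{N_i}).
\end{equation}
For $\lambda=(e,0)$ this says that $\beta_{N_i}$ is diagonal. By naturality with respect to \eqref{eqn:ses}, we get $\beta_{N_i}=b_{x,s_i}\oplus t$, where $t=\beta_\chi\in\Aut(x)$ does not depend on $i$. For $\lambda=(e,i)$, the restriction of \eqref{eqn:morphism} to the summand $s_i\,x\,\one$ reads
$$b_{x,s_i}\circ b_{s_i,x}=1\otimes t.$$
The case $i=1$ gives $t=1$, and then the other cases give $(x,b_{x,-})\in S'$. We have now shown that $\beta$ agrees with the standard half-braiding on all generators of $\CC$. So it is standard.
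\end{proof}

\begin{cor} \label{cor:tensor}
Every braided tensor category $\CB$ is braided equivalent to the Drinfeld center of a tensor category. If $\CB$ is finitely generated, the latter can be taken finitely generated.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:rigid} and Example \ref{exam:B}, with $\Sigma$ a set of generators of $\CB$. If $\Sigma$ is finite, then $\CC$ is generated by $\Sigma$, finitely many $N_i$, and the $\one[\gamma]$ for $\gamma$ in a finite generating set of $\Gamma$.
\end{proof}

\section{A semisimple rigid version} \label{sec:ss}

The category from Construction \ref{const:C} is not semisimple, since \eqref{eqn:ses} does not split. In this section we work over $\C$ and use a different construction. A {\em nondegenerate category} will mean a nondegenerate braided fusion category; modular tensor categories are examples.

We write $d(x)$ for the Frobenius--Perron dimension, and $[\CE]$ for the class of a nondegenerate category $\CE$ in the Witt group $\CW$, written additively. The pointed part of $\CE$ is the category $\CE_\pt=\CP(A,q)$ determined by the group $A$ of invertible objects and the quadratic form $q(a)=c_{a,a}$. For instance, $\sVect$ corresponds to $A=\Z/2$ with $q=-1$ on the generator. We call $\CE$ {\em unpointed} if $\CE_\pt=\Vect$. We need the following known results; for (W1), (W2) and (W3), see \cite[Sections 3--5]{DMNO}.

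\begin{enumerate}
\item[(W1)] Let $R$ be a connected \'etale algebra in a nondegenerate category $\CM$. The $R$-modules form a fusion category $\CM_R$, and the local ones form a nondegenerate category $\CM_R^0$ with $[\CM_R^0]=[\CM]$. A connected \'etale algebra in $\CM_R^0$ is also one in $\CM$, with the same local modules.
\item[(W2)] Call a connected \'etale algebra $L\in\CM$ {\em Lagrangian} if $\CM_L^0=\Vect$. Such an algebra exists if and only if $[\CM]=0$. In that case $x\mapsto x\otimes L$, with the half-braiding induced by the braiding, is a braided equivalence $\CM\simeq Z(\CM_L)$. Every braided equivalence of $\CM$ with the center of a fusion category is of this form.
\item[(W3)] The subgroup $\CW_\pt$ of classes of pointed categories is the sum of the subgroups $\CW_\pt(p)$ coming from $p$-groups. For odd $p$ we have $4\CW_\pt(p)=0$. The group $\CW_\pt(2)$ is generated by the classes of any one nondegenerate form on $\Z/2$ and any one on $\Z/4$.
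\item[(W4)] A nondegenerate fusion subcategory of a nondegenerate category is a factor of it with respect to $\boxtimes$ \cite[Theorem 3.13]{DGNO}.
\item[(W5)] For a nondegenerate category $\CE$, the standard permutation action of the alternating group $\Alt_N$ on $\CE^{\boxtimes N}$ extends to a faithfully graded braided $\Alt_N$-crossed fusion category \cite[Corollary 1.2]{GJ}. We choose one and let $\CE^{(N)}$ be its equivariantization. This is a nondegenerate category. For the algebra of functions on $\Alt_N$ in it, the free module functor is the functor forgetting the equivariant structure, and the local modules form the trivial component $\CE^{\boxtimes N}$ \cite[Section 4.4]{DGNO}. In particular, $[\CE^{(N)}]=N[\CE]$.
\end{enumerate}

For $D\geq1$, we say that a fusion category has {\em gap $D$} if all its simple objects of dimension at most $D$ are invertible.

\begin{prop} \label{prop:gap}
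Let $\CE$ be a nondegenerate category with $\CE_\pt=\CP(A,q)$, and let $D\geq1$. The following hold for all sufficiently large $N$.
\begin{enumerate}
\item The category $\CE^{(N)}$ has gap $D$. Its invertible objects are the $a^{\boxtimes N}$, $a\in A$, with their evident equivariant structures. Thus $\CE^{(N)}_\pt=\CP(A,q^N)$.
\item Let $T=\{t\in A\mid q(ta)^N=q(a)^N\text{ for all }a\in A\}$. Then $N[\CE]$ has a representative with gap $D$ and pointed part $\CP(A/T,q^N)$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ For large $N$, the group $\Alt_N$ has trivial center, no proper subgroup of index at most $D$, and no nontrivial representation of dimension at most $D$. Let $X\in\CE^{(N)}$ be simple with $d(X)\leq D$. The simple summands of its underlying object form one orbit, of size at most $D$. So this object is a multiple of a single simple object $w$ fixed by $\Alt_N$. The degree of $w$ is central, hence trivial, and therefore $w=a^{\boxtimes N}$ for a simple $a\in\CE$. Non-invertible simple objects have dimension at least $\sqrt2$, so $a$ is invertible once $2^{N/2}>D$. Finally, $X$ is the tensor product of $a^{\boxtimes N}$, with its evident equivariant structure, and an irreducible representation of $\Alt_N$ of dimension at most $D$. This representation is trivial.

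$(2)$ Apply $(1)$ with $D|A|$ in place of $D$. The subgroup $T$ spans a Tannakian subcategory of $\CE^{(N)}$ that centralizes $A$. Let $R=\bigoplus_{t\in T}t$ be its regular algebra. The free modules $a\otimes R$, $a\in A$, are local and invertible, and they span $\CP(A/T,q^N)$. The underlying object of a simple local module of dimension at most $D$ has dimension at most $D|T|$, so it contains some $a\in A$. By adjunction, the module is $a\otimes R$. Hence $(\CE^{(N)})_R^0$ is the desired representative.
\end{proof}

The Witt classes of unpointed categories form a subgroup, which we denote by $\CW_0$.

\begin{prop} \label{prop:witt}
Let $\CE$ be a nondegenerate category.
\begin{enumerate}
\item The class $[\CE]$ has a representative with pointed part $\Vect$ or $\sVect$.
\item If the M\"uger center of $\CE_\pt$ is Tannakian, then $[\CE]\in\CW_0$.
\item We have $\CW_\pt+2\CW\subset\CW_0$.
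\end{enumerate}
\end{prop}

\begin{proof}
Write $\CE_\pt=\CP(A,q)$. Applying Proposition \ref{prop:gap}(2) to two large consecutive multiples of $m$, we see that
\begin{equation} \label{eqn:multiple}
q^m=1\quad\Longrightarrow\quad m[\CE]\in\CW_0.
\end{equation}

We first prove $\CW_\pt\subset\CW_0$, using (W3). For odd $p$, an element of $\CW_\pt(p)$ is killed by $4$, and its multiple by some power of $p$ lies in $\CW_0$ by \eqref{eqn:multiple}. So it lies in $\CW_0$. An Ising category has pointed part $\sVect$, and twice its class is that of a nondegenerate form on $\Z/4$ \cite[Appendix B]{DGNO}. This class lies in $\CW_0$ by \eqref{eqn:multiple}.

For $\Z/2$, let $G=SL_2(\mathbb F_5)$. Its center has order $2$, and $H^1(G,\C^\times)=H^2(G,\C^\times)=0$. As $G$ acts freely on $S^3$, there is a class $\omega\in H^3(G,\C^\times)$ whose restriction to the center is nontrivial. By the vanishing of $H^1$ and $H^2$, the category $Z(\Vect_G^\omega)$ has exactly one invertible object over each central element of $G$, and no others. By the choice of $\omega$, the nontrivial one has self-braiding $\pm\sqrt{-1}$. So, by (W4), $Z(\Vect_G^\omega)$ is the product of a nondegenerate pointed category on $\Z/2$ and an unpointed category. Its Witt class is zero, and $\CW_\pt\subset\CW_0$ follows.

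Now let $\CE$ be arbitrary. Choose $m$ with $q^m=1$ and a large $N\equiv1\pmod m$. Then $N[\CE]-[\CE]\in\CW_0$ by \eqref{eqn:multiple}. Proposition \ref{prop:gap}(2) gives a representative $\CN$ of $N[\CE]$ with pointed part $\CP(A/T,q)$. Here $T$ is the kernel of the character $q:A^\perp\to\{\pm1\}$, where $A^\perp$ is the radical of the double braiding on $A$.

The radical of $A/T$ is $A^\perp/T$. It is trivial if the M\"uger center of $\CE_\pt$ is Tannakian. Otherwise it is generated by an element $f$ of order $2$ with $q(f)=-1$. This $f$ is not a square: if $f=a^2$, then $q(f)=q(a)^4$ would be the double braiding of $a$ with $f$, which is $1$. So in both cases the radical has a complement $A_0$, on which $q$ is nondegenerate. By (W4), $\CN\simeq\CP(A_0,q)\boxtimes\CN_1$, where $\CN_1$ has pointed part $\Vect$ in the first case and $\sVect$ in the second. Thus $[\CE]\in[\CN_1]+\CW_0$, which proves $(1)$ and $(2)$. Since $2[\CN_1]\in\CW_0$ by \eqref{eqn:multiple}, it also proves $(3)$.
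\end{proof}

\begin{prop} \label{prop:step}
Let $\CA$ be a fusion category with $Z(\CA)=\CB\boxtimes\CE$, where $\CE_\pt$ is $\Vect$ or $\sVect$, and let $D\geq1$. Then $\CA$ is a full fusion subcategory of a fusion category $\CA^+$ with $Z(\CA^+)=\CB\boxtimes\CE^+$, such that the following hold.
\begin{enumerate}
\item The category $\CE^+$ has gap $D$, and $\CE^+_\pt\simeq\CE_\pt$.
\item The underlying objects of $\CB\boxtimes\CE^+_\pt$ lie in $\CA$, and restriction of half-braidings is an equivalence $\CB\boxtimes\CE^+_\pt\to\CB\boxtimes\CE_\pt$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\CE_\pt=\CP(A,q)$, so that $q^2=1$, and let $N$ be a large even integer. Proposition \ref{prop:gap}(2), applied to $\CE$ with the reversed braiding, gives an unpointed category $\CN$ with gap $D$ and class $-N[\CE]$. Put $\CE^+=\CE^{(N+1)}\boxtimes\CN$. Then $(1)$ holds by Proposition \ref{prop:gap}(1). For $a\in A$, let $a^+\in\CE^+$ be the invertible object $a^{\boxtimes(N+1)}\boxtimes\one$.

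The category $\CF=\CE^{\boxtimes N}\boxtimes\CN$ has trivial Witt class, and the objects $a^{\boxtimes N}\boxtimes\one$ span a Tannakian subcategory of it. Applying (W2) to the local modules over the regular algebra of this subcategory, and then (W1), we find a Lagrangian algebra $L_0\in\CF$ containing all these objects. By adjunction, the free $L_0$-module on each of them is isomorphic to $L_0$.

By (W5), the local modules over the algebra of functions on $\Alt_{N+1}$ in $\CE^+$ form the category $\CE\boxtimes\CF$. By (W1), the algebra $\one\boxtimes L_0$ in this category is a connected \'etale algebra $R\in\CE^+$ with $(\CE^+)_R^0=\CE$. The first step sends $a^+$ to $a\boxtimes(a^{\boxtimes N}\boxtimes\one)$ and the second sends this to $a$. So $a^+\otimes R$ is local and corresponds to $a\in\CE$.

Put $\CM=\CB\boxtimes\CE^+$ and regard $R$ as an algebra in $\CM$, so that $\CM_R^0=Z(\CA)$. By (W2), $\CA=(\CM_R^0)_L$ for a Lagrangian algebra $L$. By (W1), $L$ is also Lagrangian in $\CM$. Put $\CA^+=\CM_L$. Then $Z(\CA^+)=\CM$, and $\CA$ is the full subcategory of those $L$-modules that are local over $R$.

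For $x\in\CB\boxtimes\CE^+_\pt$ the module $x\otimes R$ is local, so $x\otimes L=(x\otimes R)\otimes_RL$ lies in $\CA$. The half-braidings of $x\in Z(\CA^+)$ and of $x\otimes R\in Z(\CA)$ with an object $V\in\CA$ are both induced by the braiding $c_{x,V}$ of $\CM$. Hence restriction is the functor $x\mapsto x\otimes R$. It maps the simple objects of $\CB\boxtimes\CE^+_\pt$ bijectively to those of $\CB\boxtimes\CE_\pt$, which proves $(2)$.
\end{proof}

\begin{thm} \label{thm:ss}
Let $\CB$ be a nondegenerate braided fusion category over $\C$. There is a semisimple tensor category $\CC$, which is an increasing union of fusion subcategories, such that $Z(\CC)$ is braided equivalent to $\CB$ or to $\CB\boxtimes\sVect$. If $[\CB]\in\CW_0$, we can arrange that $Z(\CC)\simeq\CB$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:witt}(1), choose a representative $\CE_0$ of $-[\CB]$ with pointed part $\Vect$ or $\sVect$. Choose it unpointed if $[\CB]\in\CW_0$. By (W2), $\CB\boxtimes\CE_0=Z(\CA_0)$ for a fusion category $\CA_0$. Iterating Proposition \ref{prop:step}, we obtain fusion categories $\CA_0\subset\CA_1\subset\cdots$ with $Z(\CA_n)=\CB\boxtimes\CE_n$, where $\CE_n$ has gap $n$ for $n\geq1$. Put $\CK_n=\CB\boxtimes(\CE_n)_\pt$. Restriction of half-braidings gives equivalences $\CK_{n+1}\to\CK_n$. We take all these subcategories to be closed under isomorphism, and let $\CC=\bigcup_n\CA_n$.

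Let $X\in Z(\CC)$. For large $n$, its underlying object lies in $\CA_n$ and has dimension at most $n$. So $X$ restricts to an object of $\CB\boxtimes\CE_n$ of dimension at most $n$, which lies in $\CK_n$ because of the gap. By Proposition \ref{prop:step}(2), the underlying object lies in $\CA_0$, and $X$ restricts to an object of $\CK_n$ for every $n$.

Restriction is therefore a braided tensor functor $Z(\CC)\to\CK_0$. It is fully faithful, since a morphism compatible with the half-braidings on $\CA_0$ is successively compatible with those on every $\CA_n$. It is essentially surjective, since a half-braiding in $\CK_n$ extends to one in $\CK_{n+1}$, and the successive extensions define a half-braiding on $\CC$. Thus $Z(\CC)\simeq\CB\boxtimes(\CE_0)_\pt$.
\end{proof}

Combining the theorem with Proposition \ref{prop:witt}, we obtain the following.

\begin{cor} \label{cor:ss}
Let $\CB$ be a nondegenerate braided fusion category over $\C$. Suppose that the M\"uger center of $\CB_\pt$ is Tannakian, or that $[\CB]\in\CW_\pt+2\CW$. Then $\CB$ is the Drinfeld center of a semisimple tensor category.
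\end{cor}

\begin{rem}
The first condition holds for pointed categories, for unpointed categories such as the Fibonacci category, and for $SU(2)_k$ with $k\not\equiv2\pmod4$. The second holds for Ising categories, whose classes are divisible by $2$ in $\CW$ \cite{NRWZ}. We do not know whether $\CW_0=\CW$, nor whether, for example, $SU(2)_6$ is the center of a semisimple tensor category. By Corollaries \ref{cor:finite} and \ref{cor:tensor}, it is a center as soon as either rigidity or semisimplicity is dropped.
\end{rem}

\end{document}
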